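\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\NEnd}{NEnd}
\DeclareMathOperator{\JF}{JF}
\DeclareMathOperator{\GenJF}{GenJF}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
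\DeclareMathOperator{\sdim}{sdim}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathscr C}
\newcommand{\vdim}{\operatorname{\mathbf{dim}}}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\new}[1]{\textbf{\textit{#1}}}

\title[Canonical Jordan recoverability for arbitrary quivers]
{Canonically Jordan recoverable categories for arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dequ\^ene proved that a subcategory of representations of an $A_n$ type quiver is canonically Jordan recoverable exactly when no extension of two of its indecomposable objects is indecomposable. We prove this criterion for the extension-closed subcategories of every quiver without loops, whether of finite, tame or wild type. For these subcategories, Jordan recoverability already implies canonical Jordan recoverability.

For arbitrary subcategories we give a necessary and sufficient condition in terms of the Tits form. We show that in type $D$ it cannot be replaced by a test on boundedly many indecomposables at a time. We also disprove Dequ\^ene's conjecture on Jordan recoverable subcategories in type $A$.
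\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Jordan recoverability and canonical Jordan recoverability}

Fix an algebraically closed field $\K$ and a finite quiver $Q$ without loops. Oriented cycles are allowed. Representations are finite dimensional, and subcategories of $\rep(Q)$ are full and closed under isomorphisms, direct sums and direct summands.

A nilpotent endomorphism $N$ of a representation $X$ has a Jordan type $\lambda^i$ at each vertex $i$, and we put $\JF(N)=(\lambda^i)_{i\in Q_0}$. The variety $\NEnd(X)$ of all such $N$ is irreducible. The value $\GenJF(X)$ taken by $\JF$ on a dense open subset is also its maximum for the dominance order \cite[Section 2.2]{GPT}.

Conversely, fix nilpotent operators $N=(N_i)$ of type $\GenJF(X)$, and let $\rep(Q,N)$ be the vector space of representations having $N$ as an endomorphism. We call $X$ \new{canonically recoverable} if all points of some dense open subset of $\rep(Q,N)$ are isomorphic to $X$. Following Garver, Patrias and Thomas \cite{GPT}, a subcategory is \new{canonically Jordan recoverable} if all its objects have this property. It is \new{Jordan recoverable} if $\GenJF$ separates its isomorphism classes. The first condition implies the second.

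Garver, Patrias and Thomas proved canonical Jordan recoverability for the category generated by the indecomposables supported at a minuscule vertex of a Dynkin quiver. Dequ\^ene \cite{D23} then settled type $A$. There the indecomposables are indexed by intervals, and a subcategory is canonically Jordan recoverable if and only if no interval occurring in it begins immediately after another one ends. Equivalently, no extension of two of its indecomposables is indecomposable. Dequ\^ene and Roy \cite{DR} described the maximal such subcategories through tilting theory, and showed in particular that they are closed under extensions. Certain subcategories over gentle algebras are treated in \cite{D22}. We know of no earlier characterization for quivers of other types.

\subsection{Extension-closed subcategories}

We use the Euler form, its symmetrization and the Tits form:
\[
\langle x,y\rangle=\sum_{i\in Q_0}x_iy_i-\sum_{a:i\to j}x_iy_j,\qquad
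(x,y)=\langle x,y\rangle+\langle y,x\rangle,\qquad q(x)=\langle x,x\rangle .
\]
Inside a form, a representation stands for its dimension vector. Our main result is the following.

\begin{theorem}\label{main}
Let $Q$ be a finite quiver without loops, and let $\C\subseteq\rep(Q)$ be a subcategory closed under extensions. The following are equivalent:
\begin{enumerate}
\item $\C$ is canonically Jordan recoverable;
\item $\C$ is Jordan recoverable;
\item there is no exact sequence $0\to A\to E\to B\to0$ with $A$, $E$ and $B$ all indecomposable and in $\C$;
\item $q(A)=1$ and $(A,B)\geqslant0$ for all indecomposables $A,B\in\C$.
\end{enumerate}
\end{theorem}

For a Dynkin quiver, (4) says that no two of the positive roots occurring in $\C$ add up to a root. In type $A$, a subcategory satisfying Dequ\^ene's condition lies in an extension-closed one satisfying (3). Theorem~\ref{main} therefore contains the difficult implication of his theorem; see Remark~\ref{typeA}.

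\subsection{Arbitrary subcategories}

Let $|X|$ be the number of indecomposable summands of $X$, counted with multiplicity. For a tuple of partitions $\bl=(\lambda^i)$, let $d_k(\bl)\in\mathbb N^{Q_0}$ be the vector whose $i$th entry is the length of the $k$th column of $\lambda^i$. Put
\[
F(\bl)=\sum_{k\geqslant1}q\bigl(d_k(\bl)\bigr).
\]

\begin{theorem}\label{num}
Every $X\in\rep(Q)$ satisfies $F(\GenJF(X))\leqslant|X|$, with equality if and only if $X$ is canonically recoverable. Thus an arbitrary subcategory is canonically Jordan recoverable if and only if equality holds for all its objects.
\end{theorem}

For Dynkin quivers, only finitely many explicitly bounded objects need to be tested (Proposition~\ref{finite}). One might hope for a condition on pairs of indecomposables, as in type $A$. The next theorem rules this out, and it also shows that the hypothesis of Theorem~\ref{main} cannot be dropped.

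\begin{theorem}\label{typeD}
For each $n\geqslant6$, some quiver of type $D_n$ has a subcategory with $n-3$ indecomposables which is not canonically Jordan recoverable, although all its proper subcategories are.
\end{theorem}

\subsection{Outline of the paper}

Section~\ref{s:gen} lists the known results that we use. In Section~\ref{s:dim}, we prove Theorem~\ref{num} by a dimension count and study the operation of adding a column to a Jordan type. Section~\ref{s:ext} applies this operation inside extension-closed subcategories, and shows that condition (3) excludes continuous families. Theorem~\ref{main} is proved in Section~\ref{s:proof}. Section~\ref{s:arb} treats arbitrary subcategories and contains the counterexample to the conjecture of \cite{D23}. Section~\ref{s:further} says what remains open.

\section{Some generalities about quiver representations}\label{s:gen}

We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$. A \new{brick} is a representation with endomorphism ring $\K$. For representations $U$ and $V$, the map
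\[
\delta_{U,V}:\bigoplus_i\Hom(U_i,V_i)\to\bigoplus_{a:i\to j}\Hom(U_i,V_j),\qquad h\mapsto(V_ah_i-h_jU_a)_a
\]
has kernel $\Hom(U,V)$ and cokernel $\Ext^1(U,V)$. Hence $\langle U,V\rangle=\hom(U,V)-\ext(U,V)$. Moreover $\Ext^2$ vanishes on $\rep(Q)$.

\begin{theorem}[Kac \cite{Kac}]\label{kac}
An indecomposable $X$ satisfies $q(X)\leqslant1$. If $q(X)=1$, then $X$ is the only indecomposable with its dimension vector, up to isomorphism.
\end{theorem}

\begin{lemma}[{\cite[Section 2.3]{R}}]\label{end}
If $0\to A\to E\to B\to0$ does not split, then $\dim\End(E\oplus Z)<\dim\End(A\oplus B\oplus Z)$ for every $Z$.
\end{lemma}

The next lemma is an argument of Happel and Ringel \cite[Lemma 4.1]{HR}.

\begin{lemma}\label{HR}
If $W$ is the image of a morphism $A\to B$, there is an exact sequence $0\to A\to W\oplus Y\to B\to0$ in which $Y$ contains a copy of $A$. In particular, an extension-closed subcategory contains the images of its morphisms.
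\end{lemma}

\begin{proof}
The map $\Ext^1(B/W,A)\to\Ext^1(B/W,W)$ is onto. So $0\to W\to B\to B/W\to0$ is the pushout of some sequence $0\to A\to Y\to B/W\to0$. The pushout square gives the result.
\end{proof}

\section{Jordan forms and the Tits form}\label{s:dim}

\subsection{Two dimension counts}

Fix a dimension vector $x$. Consider the variety of pairs $(X,N)$, where $X$ is a representation on the spaces $\K^{x_i}$ and $N\in\NEnd(X)$. A \new{family} is a nonempty constructible subset $\Sigma$ of this variety which is stable under $\GL_x=\prod_i\GL_{x_i}(\K)$. We set
\[
\sdim\Sigma=\dim\Sigma-\dim\GL_x .
\]
Let $Z(X)$ be the family of pairs whose representation is isomorphic to $X$. Let $Z(\bl)$ be the family of pairs with $\JF(N)=\bl$. These are the two stratifications behind Hua's formula for Kac polynomials \cite{Hua}; see also \cite{BSV}. The next two lemmas are dimension versions of counts familiar in that setting.

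\begin{lemma}\label{strata}
The families $Z(X)$ and $Z(\bl)$ are irreducible, and
\[
\sdim Z(X)=-|X|,\qquad \sdim Z(\bl)=-F(\bl).
\]
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_s$ be the multiplicities of the summands of $X$. Then $\End(X)/\rad\End(X)=\prod_pM_{m_p}(\K)$, and $\NEnd(X)$ is the preimage of the product of the nilpotent cones. So $\NEnd(X)$ is irreducible of codimension $\sum m_p=|X|$ in $\End(X)$. The action map $\GL_x\times\NEnd(X)\to Z(X)$ is onto, with fibres isomorphic to $\Aut(X)$. This proves the assertions about $Z(X)$.

If $M$ and $M'$ are nilpotent $\K[t]$-modules with column lengths $(c_k)$ and $(c'_k)$, then
\begin{equation}\label{homt}
\dim\Hom_{\K[t]}(M,M')=\sum_kc_kc'_k .
\end{equation}
Now $Z(\bl)$ is a vector bundle over the conjugacy class of type $\bl$, with fibres $\rep(Q,N)$. Write $d_k=d_k(\bl)$. By \eqref{homt}, the base has dimension $\dim\GL_x-\sum_k\sum_i(d_k)_i^2$, and the fibres have dimension $\sum_k\sum_{a:i\to j}(d_k)_i(d_k)_j$.
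\end{proof}

\begin{proof}[Proof of Theorem~\ref{num}]
Let $\bl=\GenJF(X)$. The family $Z(X)\cap Z(\bl)$ is dense in $Z(X)$, so $-|X|\leqslant-F(\bl)$. Equality holds exactly when this family is also dense in $Z(\bl)$. Since $\GL_x$ is transitive on the base of $Z(\bl)$, this means that the orbit of $X$ meets $\rep(Q,N)$ in a dense subset. That subset is locally closed, so it is open when it is dense.
\end{proof}

\subsection{Adding a column}

Passing from a pair $(Y,N')$ to $(\im N',N'|_{\im N'})$ deletes the first column of the Jordan type. We now reverse this operation. Let $\Sigma$ be a family of dimension vector $x$, and let $d\in\mathbb N^{Q_0}$ satisfy $\vdim\Ker N\leqslant d$ for all $(X,N)\in\Sigma$. Define $\Sigma^{+d}$ as the set of pairs $(Y,N')$ of dimension vector $x+d$ such that $(\im N',N'|_{\im N'})$ is isomorphic to a member of $\Sigma$. All these pairs have $\vdim\Ker N'=d$.

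\begin{lemma}\label{column}
The set $\Sigma^{+d}$ is a family, and $\sdim\Sigma^{+d}=\sdim\Sigma-q(d)$.

Suppose that $(Y,N')\in\Sigma^{+d}$ comes from $(X,N)\in\Sigma$, and that $\vdim\Ker N=d$. Then there is an exact sequence
\begin{equation}\label{ses}
0\to X\to\im N\oplus Y\to X\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the tuples $(X,N,\iota,\pi,Y)$ where $(X,N)\in\Sigma$, $Y$ has dimension vector $x+d$, and $\iota:X\to Y$ and $\pi:Y\to X$ are an injective and a surjective morphism with $\pi\iota=N$. Sending a tuple to $(Y,\iota\pi)$ gives a surjection onto $\Sigma^{+d}$ with fibres isomorphic to $\GL_x$.

We count the tuples above a fixed $(X,N)$.
\begin{itemize}
\item The injection $\iota_i$ depends on $x_i(x_i+d_i)$ parameters.
\item The maps $\pi_i$ with $\pi_i\iota_i=N_i$ form an affine space of dimension $x_id_i$. The surjective ones form a nonempty open subset, because $d_i\geqslant\dim\Coker N_i$.
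\item For $a:i\to j$, the map $Y_a$ must satisfy $Y_a\iota_i=\iota_jX_a$ and $\pi_jY_a=X_a\pi_i$. These conditions are compatible, since $N_jX_a=X_aN_i$. Their solutions form an affine space under $\Hom(\Coker\iota_i,\Ker\pi_j)$, of dimension $d_id_j$.
\end{itemize}
Hence $\dim\Sigma^{+d}=\dim\Sigma+2\sum_ix_id_i+\sum_{a:i\to j}d_id_j$. Subtracting $\sum_i(x_i+d_i)^2$ gives the formula.

For \eqref{ses}, use the maps $u\mapsto(Nu,\iota u)$ and $(w,y)\mapsto w-\pi y$. The first is injective, the second is surjective, and their composite is zero. The middle term has dimension vector $(x-d)+(x+d)=2x$, so the sequence is exact.
\end{proof}

\section{Extension-closed subcategories}\label{s:ext}

In this section, $\C$ is closed under extensions. We call it \new{discrete} if it has finitely many isomorphism classes in each dimension vector.

\subsection{Inequalities for discrete subcategories}

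\begin{prop}\label{ineq}
Let $\C$ be discrete and $X\in\C$.
\begin{enumerate}
\item[(a)] We have $q(\Ker N)\geqslant0$ for every $N\in\NEnd(X)$.
\item[(b)] Put $\bl=\GenJF(X)$ and $d=d_1(\bl)$. There is an exact sequence $0\to X\to W\oplus Y\to X\to0$ in $\C$, with $W$ the image of a nilpotent endomorphism of $X$ of type $\bl$, such that
\[
|Y|-|X|\leqslant q(d)\leqslant|X|-|W| .
\]
If $q(d)=|X|-|W|$, then $\GenJF(W)$ is the tuple $\bl^-$ obtained from $\bl$ by deleting the first columns.
\end{enumerate}
\end{prop}

\begin{proof}
A family whose representations lie in $\C$ is covered by finitely many $Z(Y)$. By Lemma~\ref{strata}, its $\sdim$ is at most $-|Y|$ for some $Y$ occurring in it.

(a) Put $d=\vdim\Ker N$. Let $\Sigma_0$ be the orbit of $(X,N)$, and let $\Sigma_{r+1}=\Sigma_r^{+d}$. By \eqref{ses} and induction, all representations occurring in $\Sigma_r$ lie in $\C$. So $\sdim\Sigma_0-r\,q(d)=\sdim\Sigma_r\leqslant0$ for all $r$, which forces $q(d)\geqslant0$.

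(b) The images of endomorphisms of $X$ lie in $\C$, so they fall into finitely many isomorphism classes. Hence there is a $W$ such that the family $\Sigma$ of pairs in $Z(X)\cap Z(\bl)$ with $\im N\cong W$ is dense in $Z(X)$. We have $\sdim\Sigma^{+d}=-|X|-q(d)$. Thus some $Y$ occurring in $\Sigma^{+d}$ satisfies $-|X|-q(d)\leqslant-|Y|$, and it fits into \eqref{ses}.

Next, let $\Sigma'=Z(W)\cap Z(\bl^-)$. Kernels in $\Sigma'$ have dimension vector $d_2(\bl)\leqslant d$, and $\Sigma\subseteq(\Sigma')^{+d}$. Therefore
\[
-|X|\leqslant\sdim\Sigma'-q(d)\leqslant-|W|-q(d).
\]
In case of equality, $\Sigma'$ is dense in $Z(W)$, which says that $\bl^-=\GenJF(W)$.
\end{proof}

\subsection{Counting summands}

\begin{lemma}\label{count}
Assume that $\C$ satisfies condition $(3)$ of Theorem~\ref{main}. If $E$ has a filtration with $s$ nonzero factors, all in $\C$, then $|E|\geqslant s$.
\end{lemma}

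\begin{proof}
After refining, we may assume that the factors $X_p=E_p/E_{p-1}$ are indecomposable. We use induction on $\dim\End(\bigoplus X_p)$. If every sequence $0\to E_{t-1}\to E_t\to X_t\to0$ splits, then $|E|=s$.

Otherwise take the least $t$ for which it does not split. Then $E_{t-1}=\bigoplus_{p<t}X_p$, and the class of the sequence has a nonzero component in $\Ext^1(X_t,X_p)$ for some $p<t$. Let $E'\subseteq E_{t-1}$ be the sum of the other factors. Then $E_t/E'$ is a nonsplit extension of $X_t$ by $X_p$. It lies in $\C$, and it is decomposable by (3).

So $E$ has a new filtration, in which $X_p$ and $X_t$ are replaced by the indecomposable summands of $E_t/E'$. It has at least $s$ factors. By Lemma~\ref{end}, the induction hypothesis applies to it.
\end{proof}

\subsection{Excluding continuous families}

Truncations of a family over a discrete valuation ring are used in Zwara's work on degenerations \cite{Z}. We show that, along a suitable curve of indecomposables, these truncations have boundedly many summands. This is incompatible with Lemma~\ref{count}.

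\begin{prop}\label{discrete}
If $\C$ satisfies condition $(3)$ of Theorem~\ref{main}, then $\C$ is discrete.
\end{prop}

\begin{proof}
Suppose not. Then infinitely many orbits in some representation space consist of indecomposables of $\C$.

\emph{Choice of a curve.} Let $\Omega$ be a minimal closed $\GL_x$-stable subset containing infinitely many of these orbits. It is irreducible, and each nonempty stable open subset of $\Omega$ contains infinitely many of them. Indecomposability is a constructible condition. So there is a nonempty stable open subset $\Omega^\circ\subseteq\Omega$ consisting of indecomposables whose orbits all have the same dimension.

Let $h$ be the minimum of $\hom$ on $\Omega\times\Omega$. The pairs $(X,X')\in\Omega^\circ\times\Omega^\circ$ with $\hom(X,X')=\hom(X',X)=h$ form a nonempty open set, stable under $\GL_x\times\GL_x$. Its first projection is open. We can therefore choose such a pair with $X\in\C$ and $X'\not\cong X$.

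Take a smooth irreducible curve $\Gamma$ and a morphism $\Gamma\to\Omega^\circ$, $z\mapsto X_z$, whose image contains $X$ and $X'$. Let $R$ be the local ring of $\Gamma$ at a point above $X$, let $e$ be a uniformizer, and let $\mathbf X$ be the resulting representation over $R$. Regard $X^{(n)}=\mathbf X/e^n\mathbf X$ as a representation over $\K$. It has a filtration with $n$ factors isomorphic to $X$. By Lemma~\ref{count},
\begin{equation}\label{many}
|X^{(n)}|\geqslant n .
\end{equation}

\emph{Two additive functions.} Let $\delta$ be a matrix over $R$ whose kernel has rank $\nu$. The Smith normal form gives two facts.
\begin{itemize}
\item The kernel of $\delta$ modulo $e^n$ has dimension between $n\nu$ and $n\nu+c$, where $c$ does not depend on $n$.
\item If the kernel modulo $e$ has dimension $\nu$, then every element of the kernel modulo $e^n$ lifts to $\Ker\delta$.
\end{itemize}
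For $U\in\rep(Q)$, the space $\Hom(U,X^{(n)})$ is the kernel of $\delta_{U\otimes R,\mathbf X}$ modulo $e^n$. Let $\tau:R/e^n\to\K$ extract the coefficient of $e^{n-1}$. Composition with $1\otimes\tau$ identifies $\Hom_R(X^{(n)},U\otimes R/e^n)$ with $\Hom(X^{(n)},U)$. So the latter is the kernel of $\delta_{\mathbf X,U\otimes R}$ modulo $e^n$.

Define
\[
j(U)=\hom(U,X)-\min_{z}\hom(U,X_z),\qquad
j'(U)=\hom(X,U)-\min_{z}\hom(X_z,U).
\]
The minima are generic values, so $j$ and $j'$ are additive on direct sums. They are also nonnegative. The first fact gives $\hom(X^{(n)},X_z)\geqslant nh$ for every $z$. It also gives $\hom(X^{(n)},X)\leqslant nh+c$, because the generic value of $\hom(X_z,X)$ is $h$. Thus $j(X^{(n)})$ is bounded independently of $n$, and so is $j'(X^{(n)})$ by the same argument. By \eqref{many}, for large $n$ some indecomposable summand $U$ of $X^{(n)}$ has $j(U)=j'(U)=0$.

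\emph{The contradiction.} By the second fact, the inclusion and the projection of $U$ lift to morphisms $f:U\otimes R\to\mathbf X$ and $g:\mathbf X\to U\otimes R$ over $R$. The coefficient of $e^{n-1}$ in $gf\in\End(U)\otimes R$ is the identity of $U$. So $gf$ has nonzero image in $(\End(U)/\rad\End(U))\otimes R=R$, and it is invertible over the fraction field of $R$.

It follows that $U$ is a summand of $X_z$ for all but finitely many $z$. For those $z$ we get $X_z\cong U$, as $X_z$ is indecomposable. Hence $X$ and $X'$ lie in the closure of the orbit of $U$. The three orbits have the same dimension, so $X\cong U\cong X'$. This contradicts our choice.
\end{proof}

\section{Proof of the main result}\label{s:proof}

Throughout this section, $\C$ is closed under extensions.

\subsection{The sufficient condition}

\begin{prop}\label{suff}
Condition $(3)$ implies condition $(1)$.
\end{prop}

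\begin{proof}
By Proposition~\ref{discrete}, $\C$ is discrete. We prove that $F(\GenJF(X))=|X|$ for all $X\in\C$, by induction on $\dim X$. Let $X\neq0$, and take $\bl,d,W,Y$ as in Proposition~\ref{ineq}(b). Lemma~\ref{count} gives $|W|+|Y|\geqslant2|X|$. Hence
\[
|X|-|W|\leqslant|Y|-|X|\leqslant q(d)\leqslant|X|-|W| .
\]
So $q(d)=|X|-|W|$ and $\GenJF(W)=\bl^-$. Since $W\in\C$ is smaller than $X$, we obtain $F(\bl)=q(d)+F(\bl^-)=q(d)+|W|=|X|$. Theorem~\ref{num} concludes.
\end{proof}

\subsection{The necessary condition}

A Jordan recoverable subcategory is discrete, because $\GenJF$ takes finitely many values in each dimension vector. Proposition~\ref{ineq} is therefore available.

\begin{lemma}\label{real}
If $\C$ is Jordan recoverable, then $q(X)=1$ for every indecomposable $X\in\C$.
\end{lemma}

\begin{proof}
By Theorem~\ref{kac}, it suffices to prove $q(X)\geqslant1$. We use induction on $\dim X$.

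Suppose that $X$ is a brick with $q(X)\leqslant0$. Then there is a nonsplit sequence $0\to X\to E\to X\to0$. For $\varphi\in\End(E)$, the composite $X\to E\xrightarrow{\varphi}E\to X$ is a scalar, and it is zero since the sequence does not split. So $\varphi$ preserves the subrepresentation $X$. If $\varphi$ is nilpotent, it induces zero on both end terms, and it is a multiple of $E\twoheadrightarrow X\hookrightarrow E$. Hence all parts of $\GenJF(E)$ equal $2$. The same holds for $X\oplus X$, which is not isomorphic to $E$. This contradicts Jordan recoverability.

Suppose now that $X$ is not a brick. Take $d$ and $W=\im N$ as in Proposition~\ref{ineq}(b), and put $w=\vdim W$. Then $W\neq0$ and $0\leqslant q(d)\leqslant1-|W|$. So $W$ is indecomposable and $q(d)=0$. Apply Proposition~\ref{ineq}(a) to the endomorphism $N^{\oplus r}\oplus0$ of $X^r\oplus W$. We get $0\leqslant q(rd+w)=r(d,w)+q(w)$ for all $r$, so $(d,w)\geqslant0$. By induction, $q(X)=(d,w)+q(w)\geqslant1$.
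\end{proof}

\begin{prop}\label{nec}
Condition $(2)$ implies condition $(4)$.
\end{prop}

\begin{proof}
By Lemma~\ref{real}, it remains to exclude indecomposables $A,B\in\C$ with $(A,B)<0$. Suppose that they exist. Choose them with $\dim(A\oplus B)$ minimal, and then with $\dim\End(A\oplus B)$ minimal.

\emph{Step 1. We have $(A,B)=-1$, and all nonsplit extensions of $A$ and $B$, in either order, have the same indecomposable middle term $E$.}

Such extensions exist because $(A,B)<0$. A middle term $E$ satisfies $q(E)=2+(A,B)\leqslant1$. If $E$ were decomposable, Lemma~\ref{real} would give two of its indecomposable summands with negative pairing. This pair would have smaller total dimension, or the same dimension and a smaller endomorphism algebra by Lemma~\ref{end}. So $E$ is indecomposable and $q(E)=1$. It is unique by Theorem~\ref{kac}.

\emph{Step 2. We have $\ext(B,A)\leqslant1$ and $\ext(A,B)\leqslant1$.}

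Suppose that $\eta_0,\eta_1$ are cocycles with independent classes in $\Ext^1(B,A)$. The cocycle $s_0\eta_0+s_1\eta_1$ defines a representation $\mathcal E$ in vector bundles on $\mathbb P^1$, with
\[
\mathcal E_i=(A_i\otimes\mathcal O(1))\oplus(B_i\otimes\mathcal O).
\]
All its fibres are isomorphic to $E$. So $\delta_{E\otimes\mathcal O,\mathcal E}$ has constant rank, and an isomorphism from $E$ to a fibre extends to a neighbourhood. Thus $\mathcal E$ is locally isomorphic to $E\otimes\mathcal O$, with transition functions in $\Aut(E)$.

Since $\End(E)$ is local, an automorphism of $E$ has a single eigenvalue, and this defines a character $\chi$ of $\Aut(E)$. Its determinant on $E_i$ is $\chi^{\dim E_i}$. Hence $\det\mathcal E_i\cong\mathcal L^{\otimes\dim E_i}$ for one line bundle $\mathcal L$ independent of $i$. Adding degrees gives $\dim A=\deg\mathcal L\cdot\dim E$. This is impossible, as $0<\dim A<\dim E$. The other inequality follows by symmetry.

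\emph{Step 3. We have $\Hom(A,B)=\Hom(B,A)=0$.}

By Step 1,
\[
\ext(A,B)+\ext(B,A)=\hom(A,B)+\hom(B,A)+1 .
\]
If the claim fails, then by Step 2 both $\Ext$ groups are nonzero. Up to exchanging $A$ and $B$, we also have $\Hom(A,B)=\K g$ with $g\neq0$, and $\Hom(B,A)=0$. So $E$ has subrepresentations $A$ and $B$, with $E/A\cong B$ and $E/B\cong A$, and neither is a direct summand.

The sequence attached to $g$ in Lemma~\ref{HR} has a decomposable middle term, so it splits by Step 1. Therefore $\im g$ is isomorphic to $A$ or to $B$, that is, $g$ is injective or surjective.

If $g$ is injective, then $\End(A)$ embeds in $\Hom(A,B)$, so $A$ is a brick. The composite $A\to E\to E/B\cong A$ is not invertible, hence zero. So $A\subseteq B$ inside $E$, and we get a surjection $B\cong E/A\to E/B\cong A$. If $g$ is surjective, then $B$ is a brick, and the same argument gives $B\subseteq A$. Both conclusions contradict $\Hom(B,A)=0$.

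\emph{Step 4. We have $\GenJF(E)=\GenJF(A\oplus B)$.}

By Step 3, we may assume $\ext(B,A)=1$. Every nilpotent endomorphism of $A\oplus B$ has the form $N_A\oplus N_B$. Fix one, and put $A^{(k)}=\im N_A^k$ and $B^{(l)}=\im N_B^l$. These objects lie in $\C$, and each is both a subobject and a quotient of $A$ or $B$. So there are no nonzero morphisms between $A^{(k)}$ and $B^{(l)}$ in either direction, and both Euler pairings are nonpositive. If $(k,l)\neq(0,0)$, then $(A^{(k)},B^{(l)})\geqslant0$ by minimality, so both pairings vanish. Consequently
\[
\sum_{k\geqslant1}\bigl\langle\vdim B^{(k-1)}-\vdim B^{(k)},\ \vdim A^{(k-1)}-\vdim A^{(k)}\bigr\rangle=\langle B,A\rangle=-1 .
\]

Regard the $A_i$ and $B_i$ as $\K[t]$-modules through $N_A$ and $N_B$. By \eqref{homt} and the last equality, the restriction of $\delta=\delta_{B,A}$,
\[
\bigoplus_i\Hom_{\K[t]}(B_i,A_i)\longrightarrow\bigoplus_{a:i\to j}\Hom_{\K[t]}(B_i,A_j),
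\]
has a target of larger dimension than its source. Choose $\eta$ in the target and outside the image. Suppose $\eta=\delta(h)$ for some $\K$-linear $h$. Then $\delta(N_Ah-hN_B)=N_A\eta-\eta N_B=0$. As $\Hom(B,A)=0$, the map $h$ is $\K[t]$-linear, contrary to the choice of $\eta$.

So $\eta$ spans $\Ext^1(B,A)$. On the extension defined by $\eta$, the block diagonal operator $N_A\oplus N_B$ is an endomorphism. Hence $E$ has an endomorphism which induces $N_A$ and $N_B$ and has Jordan type $\JF(N_A\oplus N_B)$.

Finally, every endomorphism of $E$ preserves $A$, because $\Hom(A,B)=0$. It is determined by the maps it induces on $A$ and $B$, because $\Hom(B,A)=0$. So we have just described all of $\NEnd(E)$, and the same Jordan types occur on $E$ and on $A\oplus B$. This proves Step 4, which contradicts Jordan recoverability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication $(1)\Rightarrow(2)$ is immediate, and $(2)\Rightarrow(4)$ is Proposition~\ref{nec}. Under (4), a sequence as in (3) would give $1=q(E)=2+(A,B)\geqslant2$. So $(4)\Rightarrow(3)$. Proposition~\ref{suff} gives $(3)\Rightarrow(1)$.
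\end{proof}

\section{Arbitrary subcategories}\label{s:arb}

\subsection{Subcategories defined by a linear form}

\begin{cor}\label{theta}
Let $\theta$ be a real linear form with $\theta\leqslant q$ on $\mathbb N^{Q_0}$. The subcategory $\C_\theta$ generated by the indecomposables $A$ with $\theta(A)=1$ is canonically Jordan recoverable. If $Q$ is Dynkin, it is enough that $\theta\leqslant1$ on the positive roots.
\end{cor}

\begin{proof}
For $X\in\C_\theta$ and $\bl=\GenJF(X)$, we have $F(\bl)\geqslant\sum_k\theta(d_k(\bl))=\theta(X)=|X|$. Apply Theorem~\ref{num}. In Dynkin type, every $x\in\mathbb N^{Q_0}$ is the dimension vector of some $M$ with $\Ext^1(M,M)=0$. Then $q(x)=\dim\End(M)\geqslant|M|\geqslant\theta(x)$.
\end{proof}

Taking $\theta(x)=x_m$ for a minuscule vertex $m$ gives \cite[Theorem 1.3]{GPT}.

\begin{remark}\label{typeA}
Let $Q$ have type $A_n$, and let $\mathscr J$ be a set of intervals, none beginning immediately after another ends. Let $\mathbf B$ be the set of their left endpoints, and put $\theta(x)=\sum_{i\in\mathbf B}(x_i-x_{i-1})$ with $x_0=0$. Then $\theta\leqslant1$ on all intervals and $\theta=1$ on $\mathscr J$. So Corollary~\ref{theta} gives the sufficiency in Dequ\^ene's theorem directly.

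This is also a case of Theorem~\ref{main}. Add an arrow to a zero space at each end of $Q$. Then $2|X|=\sum_a(\dim\Ker X_a+\dim\Coker X_a)$, which is subadditive on short exact sequences by the snake lemma. An extension $E$ of two objects of $\C_\theta$ thus has $|E|\leqslant\theta(E)$, so it lies in $\C_\theta$. It is decomposable when both end terms are nonzero, since then $\theta(E)\geqslant2$.
\end{remark}

\subsection{A finite test in Dynkin type}

The computation of generic Jordan types through minors in the next proof follows the idea of Gansner \cite{Ga}.

\begin{prop}\label{finite}
Let $Q$ be Dynkin, and let $G_1,\dots,G_s$ be distinct indecomposables. Then $\add(G_1,\dots,G_s)$ is canonically Jordan recoverable if and only if $F(\GenJF(X))=|X|$ for all $X=\bigoplus_pG_p^{m_p}$ with $0\leqslant m_p\leqslant(12\sqrt s)^{s-1}$.
\end{prop}

\begin{proof}
Put $G=\bigoplus_pG_p$. The $G_p$ are bricks, and they can be ordered so that $\rad\End(G)$ is strictly triangular. Consider the endomorphisms
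\[
T=\diag(t^{m_1},\dots,t^{m_s})+\rho,\qquad\rho\in(\rad\End(G))[t],
\]
of $G[t]$. By triangularity, $\Coker T$ is isomorphic to $X$ as a representation, and $t$ acts on it nilpotently. Conversely, for generic $N\in\NEnd(X)$, each diagonal block of $N$ is conjugate to a single Jordan block. Row and column operations reduce the corresponding block of $t-N$ to $\diag(1,\dots,1,t^{m_p})$. Eliminating the unit entries presents $(X,N)=\Coker(t-N)$ as some $\Coker T$.

Pad the Jordan type of $\Coker T$ at a vertex $i$ with zeros, to the size of the matrix $T_i$. The sum of its $r$ smallest parts is the least valuation of an $r\times r$ minor of $T_i$. Such a minor has the form $\sum_et^{m\cdot e}P_e(\rho)$, where the polynomials $P_e$ do not depend on $m$, and $0\leqslant e_p\leqslant\dim(G_p)_i\leqslant6$. Different $P_e$ have no monomial in common, because $e_p$ is determined by the degree of a monomial in the $p$th block column of $\rho$. So, for $\GenJF(X)$, this sum is the minimum of $m\cdot e$ over a finite set of vectors $e$ independent of $m$.

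Cut $\mathbb R_{\geqslant0}^s$ by all linear hyperplanes having an integer normal vector with entries in $[-12,12]$. On each closed chamber, the parts of $\GenJF(X)$ are linear forms in $m$ with integer coefficients in $[-6,6]$, and their relative order is fixed. Now $F$ is a signed sum of minima of two parts. Hence $|X|-F(\GenJF(X))$ is linear on each closed chamber. By Cramer's rule and Hadamard's inequality, each chamber is spanned by integer vectors with entries at most $(12\sqrt s)^{s-1}$. Theorem~\ref{num} concludes.
\end{proof}

\subsection{Large minimal obstructions in type $D$}

\begin{proof}[Proof of Theorem~\ref{typeD}]
Put $z=n-2$ and $s=n-4$. Let $Q$ consist of the path $1\to2\to\dots\to z$ and two arrows $z\to+$ and $z\to-$. Let $v=(1,1)\in\K^2$. For $1\leqslant p\leqslant s$, define $U_p$ on the path by
\[
(U_p)_i=0\quad(i<p),\qquad (U_p)_i=\K v\quad(i=p,p+1),\qquad (U_p)_i=\K^2\quad(i\geqslant p+2),
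\]
with inclusions as maps. The two remaining arrows act by the coordinate projections $\K^2\to\K$. Let $V$ be the indecomposable with one-dimensional spaces at $2,\dots,z-1$ and zero elsewhere. One checks directly that:
\begin{itemize}
\item $\Hom(U_p,U_{p'})$ is zero if $p'>p$, consists of the scalars if $p'\in\{p,p-1\}$, and consists of all diagonal matrices if $p'\leqslant p-2$;
\item $\Hom(V,U_p)=0$, and $\Hom(U_p,V)$ consists of the linear forms on $(U_p)_{z-1}$ if $p\geqslant2$, and of those vanishing on $v$ if $p=1$.
\end{itemize}
We show that $\add(V,U_1,\dots,U_s)$ has the required properties.

\emph{The sum $G=V\oplus U_1\oplus\dots\oplus U_s$ is not canonically recoverable.} Both $G_{z-1}$ and $G_z$ have dimension $2s$. Let $N\in\NEnd(G)$ be generic. At $z$, we have $N^s=0$, and $N^{s-1}$ is a nonzero scalar from $U_s$ to $U_1$. So the Jordan type there is $(s,s)$.

At $z-1$, the only possible contribution to $N^s$ is $U_s\to\dots\to U_1\to V$. It vanishes, since $(U_s)_{z-1}=\K v$. Moreover, $N^{s-1}$ sends $v\in(U_s)_{z-1}$ to a vector with a nonzero component in $U_1$, and sends $(1,0)\in(U_{s-1})_{z-1}$ to a nonzero vector of $V$. So the type is again $(s,s)$.

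The arrow $z-1\to z$ therefore acts bijectively on a generic point of $\rep(Q,N)$. It does not act bijectively on $G$.

\emph{Proper subcategories are canonically Jordan recoverable.} For a dimension vector $x$, put $x_0=0$ and
\[
c_i=x_i-x_{i-1}\quad(1\leqslant i\leqslant z),\qquad c_{n-1}=x_++x_--x_z,\qquad c_n=x_+-x_- .
\]
Then $q=\frac12\sum_ic_i^2$. Since the $c_i$ are integers, the forms $\theta^+=\frac12\sum_ic_i$ and $\theta^-=\theta^+-c_z$ are both bounded by $q$. The nonzero coordinates are $c_p=c_{p+2}=1$ for $U_p$, and $c_2=1$, $c_z=-1$ for $V$.

Let $X=V^a\oplus\bigoplus_pU_p^{m_p}$ with at least one multiplicity zero, and put $m=\sum m_p$. If $a=0$ or $m_s=0$, apply Corollary~\ref{theta} to $\theta^+$ or $\theta^-$, respectively. Otherwise $m_r=0$ for some $r<s$.

List the summands of $X$ by decreasing $p$, with the copies of $V$ last, and map each one to the next as follows. Use identity matrices between the $U_p$ and between the copies of $V$, with one exception: if some $U_p$ with $p<r$ occurs, use $\diag(1,0)$ at the step passing over $r$. In that case, map the last $U_p$ to $V$ by a nonzero form vanishing on $v$. In the other case the last $U_p$ has $p\geqslant2$, and we use a form not vanishing on $v$. The resulting nilpotent endomorphism has nonzero $(m+a-1)$th power at $z-1$.

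So a generic $N$ satisfies $\operatorname{rank}N_{z-1}^m\geqslant a$. On the other hand $N_z^m=0$, by triangularity. Writing $d_k$ for the columns of $\bl=\GenJF(X)$, we obtain
\[
F(\bl)\geqslant\sum_{k\leqslant m}\theta^+(d_k)+\sum_{k>m}\theta^-(d_k)
=\theta^+(X)+\operatorname{rank}N_{z-1}^m-\operatorname{rank}N_z^m\geqslant m+a .
\]
Since $m+a=|X|$, Theorem~\ref{num} shows that $X$ is canonically recoverable.
\end{proof}

\begin{remark}
These examples show that the type $A$ criterion fails in both directions for general subcategories. For $n=6$, the roots of $V,U_1,U_2$ are pairwise orthogonal. So no extension of two of these objects is indecomposable, yet $\add(V,U_1,U_2)$ is not canonically Jordan recoverable.

For $n\geqslant7$, the subcategory $\add(V,U_s)$ is canonically Jordan recoverable. Define $E$ like the $U_p$, with $\K v$ at $2,\dots,s-1$ and $\K^2$ at $s,\dots,z$. It is a brick, and $\diag(1,c)$ with $c\neq0,1$ gives an exact sequence $0\to U_s\to E\to V\to0$.
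\end{remark}

\subsection{A counterexample in type $A$}

In \cite[Section 8]{D23}, it is conjectured that the subcategory given by an interval set $\mathscr J$ is Jordan recoverable if and only if every interval has at most one partition into members of $\mathscr J$. This condition is not sufficient.

\begin{ex}
Let $Q=1\to2\to3\to4$, write $X_{[i,j]}$ for the indecomposable supported on $[i,j]$, and take
\[
\mathscr J=\{[1,2],\ [2,3],\ [3,4],\ [1,3],\ [2,4]\}.
\]
The only partition of an interval into two or more members of $\mathscr J$ is $[1,4]=[1,2]\sqcup[3,4]$. As $[1,4]\notin\mathscr J$, the condition holds. However, there are nonzero morphisms
\[
X_{[3,4]}\to X_{[2,3]}\to X_{[1,2]}\qquad\text{and}\qquad X_{[2,4]}\to X_{[1,3]} .
\]
They define nilpotent endomorphisms of $X_{[1,2]}\oplus X_{[2,3]}\oplus X_{[3,4]}$ and of $X_{[1,3]}\oplus X_{[2,4]}$, both of type $((1),(2),(2),(1))$. This is the largest possible type. So these two nonisomorphic representations have the same generic Jordan form data.
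\end{ex}

\section{To go further}\label{s:further}

\begin{itemize}
\item \emph{Can one list all canonically Jordan recoverable subcategories in types $D$ and $E$?}
\end{itemize}
Theorem~\ref{main} does so, in terms of roots, for the extension-closed ones. For the others, Proposition~\ref{finite} gives a finite test, but we have no combinatorial description. By Theorem~\ref{typeD}, a list of forbidden configurations in type $D$ must contain arbitrarily large ones. We do not know whether the bound in Proposition~\ref{finite} can be lowered to $m_p\leqslant1$.

\begin{itemize}
\item \emph{Does Theorem~\ref{main} have an analogue for quivers with relations?}
\end{itemize}
The formula for $\sdim Z(X)$ holds over any finite-dimensional algebra. Lemma~\ref{column} and the irreducibility of $Z(\bl)$ both use the absence of relations, so gentle algebras would need a further idea.

\begin{thebibliography}{GPT19}

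\bibitem[BSV20]{BSV} T.~Bozec, O.~Schiffmann and E.~Vasserot, \emph{On the number of points of nilpotent quiver varieties over finite fields}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020); arXiv:1701.01797.

\bibitem[Deq22]{D22} B.~Dequ\^ene, \emph{Jordan recoverability of some subcategories of modules over gentle algebras}, arXiv:2205.08164.

\bibitem[Deq23]{D23} B.~Dequ\^ene, \emph{Canonically Jordan recoverable categories for modules over the path algebra of $A_n$ type quivers}, arXiv:2308.16626.

\bibitem[DR25]{DR} B.~Dequ\^ene and S.~Roy, \emph{Exact structures and maximal canonically Jordan recoverable subcategories for modules over type $A$ algebras}, arXiv:2509.25012.

\bibitem[Gan81]{Ga} E.~R.~Gansner, \emph{Acyclic digraphs, Young tableaux and nilpotent matrices}, SIAM J. Algebraic Discrete Methods 2 (1981), 429--440.

\bibitem[GPT18]{GPT} A.~Garver, R.~Patrias and H.~Thomas, \emph{Minuscule reverse plane partitions via quiver representations}, arXiv:1812.08345.

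\bibitem[HR82]{HR} D.~Happel and C.~M.~Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982), 399--443.

\bibitem[Hua00]{Hua} J.~Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra 226 (2000), 1011--1033.

\bibitem[Kac80]{Kac} V.~G.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980), 57--92; part II, J. Algebra 78 (1982), 141--162.

\bibitem[Rin84]{R} C.~M.~Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem[Zwa00]{Z} G.~Zwara, \emph{Degenerations of finite-dimensional modules are given by extensions}, Compositio Math. 121 (2000), 205--218.

\end{thebibliography}
\end{document}
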